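# A short proof of the quantified Cramér–Wold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Götze bounded the Kantorovich distance between two laws on $\mathbb R^d$ by a power of the largest distance between their one-dimensional projections. We prove their theorem in half a page, with the constant 7 in place of 18. The proof translates the test function and compares the volumes of two balls. It needs no smoothing and no optimization of parameters. Applied to dyadic shells, the same argument gives the optimal exponent $2/(d+2)$ under a moment of any order $p>1$.

## 1. Introduction

Let $X,Y$ be integrable random vectors in $\mathbb R^d$. Their Kantorovich distance $W=W(X,Y)$ is the infimum of $\mathbb E|X'-Y'|$ over all couplings $(X',Y')$ of their laws. By Kantorovich–Rubinstein duality [9, Theorem 1.14],

$$W=\sup\{\mathbb E\,u(X)-\mathbb E\,u(Y):\ u \text{ is 1-Lipschitz},\ u(0)=0\}. \tag{1}$$

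The max-sliced distance is

$$M=\sup_{|\theta|=1}W\big(\langle X,\theta\rangle,\langle Y,\theta\rangle\big).$$

Clearly $M\le W$. A bound in the other direction quantifies the Cramér–Wold continuity theorem. We assume that, for some $1<p<\infty$ and $b\ge0$,

$$\mathbb E|X|^p\le b^p,\qquad \mathbb E|Y|^p\le b^p, \tag{2}$$

and we write $p^*=p/(p-1)$.

**Theorem 1.** *Under (2), in every dimension $d\ge 1$,*

$$W\le 7\,b^{1-\alpha}M^{\alpha},\qquad \alpha=\frac{2}{dp^*+2}.$$

Letting $p\to\infty$ gives $W\le 7M^{2/(d+2)}$ for laws on the unit ball.

### Previous results

Theorem 1 with the constant 18 is the main theorem of Bobkov and Götze [1, Theorem 1.1]. Their proof uses truncation, smoothing and Fourier analysis, and they extended this method to Zolotarev distances in [2]. I know of no other proof that covers every $p>1$ with an absolute constant.

More is known for laws on a fixed ball.

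- Hahn and Quinto [7] had earlier obtained the exponent $1/\lceil (d+3)/2\rceil$; see the account in [8].
- Niles-Weed and Shkrob [8, Theorem 1.1] proved that $2/(d+2)$ is optimal for $d\ge2$. For every sufficiently small $\varrho>0$, they construct laws on the unit ball with $W\ge\varrho$ and $M\le C_d\,\varrho^{1+d/2}$.
- Zighem [10] determined the sharp exponents for Wasserstein distances of all orders, using a multiscale bound by negative Besov norms.
- With the average over $\theta$ in place of the supremum, Bonnotte [3] obtained the exponent $1/(d+1)$. Carlier, Figalli, Mérigot and Wang [4] obtained the sharp exponent $1/d$ for $d\ge 3$.

### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. Section 3 compares it with the original proof.

The method also shows that the exponent $\alpha$ is not optimal for any finite $p$. Its optimality was raised in [1, Section 2], and to my knowledge had been settled only in the bounded case.

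**Theorem 2.** *Let $d\ge2$ and $\beta=2/(d+2)$. Under (2),*

$$W\le 256\,b^{1-\beta}\,(p^*M)^{\beta}.$$

*For every $d\ge 2$ and $1<p<\infty$, this becomes false if $256$ is replaced by $1/4$.*

The examples of [8] satisfy (2) with $b=1$, so the exponent $\beta$ is optimal for every $p$. For $d=1$ one simply has $W=M$. Theorem 2 is proved in Section 4 and plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

Besides (1), we use two textbook facts. One is Plancherel's theorem. The other is that an $L$-Lipschitz function has a weak gradient of norm at most $L$ almost everywhere [5, §5.8]. We write $B_r$ for the closed ball of radius $r$ about the origin, $|B_r|$ for its volume, and $\widehat f(t)=(2\pi)^{-d/2}\int e^{-i\langle t,x\rangle}f(x)\,dx$.

**Lemma.** *Let $v$ be $L$-Lipschitz and vanish outside $B_R$, and put*

$$h(z)=\mathbb E\,v(X+z)-\mathbb E\,v(Y+z),\qquad z\in\mathbb R^d .$$

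*Then $\int h^2\le M^2\int|\nabla v|^2\le M^2L^2|B_R|$.*

*Proof.* The function $h$ is bounded and integrable, and by Fubini's theorem

$$\widehat h(t)=\big(\mathbb E\,e^{i\langle t,X\rangle}-\mathbb E\,e^{i\langle t,Y\rangle}\big)\,\widehat v(t).$$

Write $t=|t|\theta$ with $|\theta|=1$. For every coupling $(\xi,\eta)$ of $\langle X,\theta\rangle$ and $\langle Y,\theta\rangle$, the bracket has modulus at most $|t|\,\mathbb E|\xi-\eta|$. Hence $|\widehat h|\le M|t|\,|\widehat v|=M|\widehat{\nabla v}|$. Now apply Plancherel's theorem. ∎

*Proof of Theorem 1.* The case $b=0$ is trivial, so by scaling let $b=1$. Take $u$ as in (1) with

$$\mathbb E\,u(X)-\mathbb E\,u(Y)=7\varepsilon>0 .$$

We must show that $\varepsilon\le M^\alpha$. Define $r$ by $r^{1-p}=\varepsilon$, and clip $u$ between two cones:

$$u_r=\max\{-c,\min\{u,c\}\},\qquad c(x)=\max\{2r-|x|,\,0\}. \tag{3}$$

The function $u_r$ is 1-Lipschitz, vanishes outside $B_{2r}$, and lies between $0$ and $u$. It equals $u$ on $B_r$, since $|u(x)|\le|x|\le c(x)$ there. Therefore

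$$|u(x)-u_r(x)|\le|x|\,\mathbf 1_{\{|x|>r\}}\le\varepsilon|x|^p .$$

Let $h(z)=\mathbb E\,u_r(X+z)-\mathbb E\,u_r(Y+z)$. By (2), $h(0)\ge7\varepsilon-2\varepsilon=5\varepsilon$. Since $h$ is 2-Lipschitz, $h\ge\varepsilon$ on $B_{2\varepsilon}$. The Lemma gives

$$\varepsilon^2|B_{2\varepsilon}|\ \le\ \int h^2\ \le\ M^2|B_{2r}| .$$

Thus $M^2\ge\varepsilon^2(\varepsilon/r)^d=\varepsilon^{2+dp^*}$, which is $\varepsilon\le M^\alpha$. ∎

## 3. Comparison with the original proof

Several ingredients come from [1]: working with a truncated test function, bounding the difference of characteristic functions by a multiple of $M|t|$, and applying Plancherel's theorem to the gradient. None of the lemmas of [1] is assumed here.

The change is to regard the number we want to bound as the value at $0$ of the function $h$. A Lipschitz function that is large at one point is large on a ball, so its $L^2$ norm is large. This is the classical reasoning behind Gagliardo–Nirenberg-type bounds for the sup norm. Applying it to $h$ removes the following steps of [1, Section 5]:

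- smoothing $X$ and $Y$ by an independent random vector, and proving a smoothing inequality for $W$;
- bounding the moments of the smoothed vectors, and showing that they have square-integrable densities;
- pairing those densities with the test function in Fourier space, computing the $L^2$ norm of the kernel, and applying the Cauchy–Schwarz inequality.

There are three smaller savings.

- Defining $\varepsilon$ from the test function replaces the constrained two-parameter optimization and its case distinction.
- The clipping (3) preserves the Lipschitz constant, so the product estimates of [1, Lemma 3.1] are not needed.
- Using the weak gradient avoids the second smoothing argument, in [1, Lemma 4.1].

The constant is independent of $d$ because the dimension enters only through the ratio $|B_{2\varepsilon}|/|B_{2r}|$.

## 4. Proof of Theorem 2

If the test function vanishes on a large ball, then $h$ varies slowly near $0$, because $X$ and $Y$ rarely leave that ball. So $h$ stays large on a bigger set. To use this, we split $u$ into dyadic shells, a device familiar from the study of empirical measures [6].

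### The upper bound

Let $b=1$, and put

$$\gamma=1-\beta=\frac d{d+2}\ge\frac12,\qquad m_j=\mathbb P(|X|>2^j)+\mathbb P(|Y|>2^j)\quad(j\in\mathbb Z).$$

Take $u$ as in (1). With the notation (3), now used for all $r>0$, let

$$v_j=u_{2^{j+2}}-u_{2^{j+1}},\qquad a_j=|\mathbb E\,v_j(X)-\mathbb E\,v_j(Y)|.$$

Note that $|u_r(x)|\le\min\{|x|,c(x)\}\le r$. The telescoping sums $\sum_{|j|\le n}v_j$ therefore converge pointwise to $u$, and they are bounded in modulus by $|x|$. By dominated convergence,

$$\mathbb E\,u(X)-\mathbb E\,u(Y)\le\sum_{j\in\mathbb Z}a_j. \tag{4}$$

Fix $j$ with $a_j>0$, and let $s=2^j$. The function $v_j$ is 2-Lipschitz, and it vanishes on $B_{2s}$ and outside $B_{8s}$. Since $u_{4s}$ and $u_{2s}$ never have opposite signs, $|v_j|\le4s$. Hence $a_j\le4sm_j$. In particular $m_j>0$, and $\rho:=a_j/(4m_j)$ is at most $s$.

Let $h$ be the function of the Lemma for $v=v_j$. If $|x|\le s$ and $|z|\le s$, then $v_j(x+z)=v_j(x)=0$. Consequently

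$$|h(z)-h(0)|\le2m_j|z|\qquad\text{for }|z|\le s .$$

So $|h|\ge a_j/2$ on $B_\rho$, and the Lemma gives

$$\Big(\frac{a_j}2\Big)^2\Big(\frac{a_j}{4m_j}\Big)^d\le4M^2(8s)^d .$$

This says that $a_j\le(4M)^\beta(32\,sm_j)^\gamma$. By (1) and (4),

$$W\le32\,M^\beta\sum_{j\in\mathbb Z}(2^jm_j)^\gamma. \tag{5}$$

Since $m_j\le2$, the terms with $j<0$ sum to at most $(1-2^{-1/2})^{-1}<4$.

For the other terms, the geometric bound $\sum_{j:\,2^j<y}2^{jp}\le2y^p$ and (2) give $\sum_j2^{jp}m_j\le4$. Also, since $d\ge2$,

$$\sum_{j\ge0}2^{-j(p-1)d/2}\le1+\frac1{(p-1)\ln2}\le2p^* .$$

As $\gamma/\beta=d/2$, Hölder's inequality yields

$$\sum_{j\ge0}(2^jm_j)^\gamma\le\Big(\sum_{j\ge0}2^{jp}m_j\Big)^{\gamma}\Big(\sum_{j\ge0}2^{-j(p-1)d/2}\Big)^{\beta}\le4\,(p^*)^\beta .$$

The sum in (5) is thus at most $8(p^*)^\beta$, and $W\le256\,(p^*M)^\beta$.

### The lower bound

Let $w_1,w_2,w_3\in\mathbb R^d$ be unit vectors with sum zero, and let $N=e^{1/(p-1)}$. Let $Z$ be a random variable in $[1,N]$ with tail

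$$T(s)=\mathbb P(Z>s)=\min\{1,1/s\}\,\mathbf 1_{\{s<N\}},\qquad s>0 .$$

Put $X=Zw_I$ and $Y=-X$, where $I$ is uniform on $\{1,2,3\}$ and independent of $Z$. Then

$$\mathbb EZ=1+\ln N=p^*,\qquad \mathbb EZ^p\le N^{p-1}\,\mathbb EZ=ep^*,$$

so (2) holds with $b=ep^*$.

The distance to the union of the three rays $\mathbb R_+w_k$ is a 1-Lipschitz function. It equals $0$ at $X$ and $\frac{\sqrt3}2Z$ at $Y$. Hence $W\ge\frac{\sqrt3}2\,p^*$.

To bound $M$, define $D_\lambda(s)=T(s/\lambda)-\lambda T(s)$ for $0<\lambda\le1$. This function has integral zero over $(0,\infty)$. It is nonnegative for $s<\lambda N$ and equals $-\lambda T(s)$ otherwise. Therefore

$$\int_0^\infty|D_\lambda|=2\lambda\int_{\lambda N}^NT\le2\lambda\ln\frac1\lambda\le\frac2e .$$

Fix a unit vector $\theta$ and let $\lambda_k=\langle w_k,\theta\rangle$. Since $\lambda_1+\lambda_2+\lambda_3=0$, for $s>0$ we have

$$\mathbb P(\langle X,\theta\rangle>s)-\mathbb P(\langle Y,\theta\rangle>s)=\frac13\sum_{k:\,\lambda_k\ne0}\operatorname{sgn}(\lambda_k)\,D_{|\lambda_k|}(s).$$

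On the line, the Kantorovich distance is the $L^1$ distance between distribution functions. The positive half-line contributes at most $2/e$, and the negative half-line contributes the same amount because $Y=-X$. Hence $M\le4/e<e$, and

$$\frac14\,b^{1-\beta}(p^*M)^\beta\le\frac e4\,p^*<\frac{\sqrt3}2\,p^*\le W .$$

This completes the proof of Theorem 2. ∎
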